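\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\lose}{\mathrm{lose}}

\begin{document}

\title{{\sc Private Tastes and Common Values:\\ Large Auctions Have No Symmetric Equilibrium}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the uniform-price auction of Pesendorfer and Swinkels (2000), in which each bidder privately observes her own taste and a signal about a common quality. Its symmetric equilibria are known to become efficient and to aggregate information as the market grows, but their existence was left open. We show that they do not exist. Take any bounded quality and tastes with densities bounded above and below, and any finite signal with smooth, strictly monotone likelihood ratios. Then every sufficiently large auction in which the share of winners stays away from zero and one has no symmetric equilibrium, pure or mixed. Each price level can be viewed as a binary choice subject to a privately observed random cost. Bidders who almost never win must shade their bids in a way that leaves too little room for signals to affect the bids that set the price.
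\end{abstract}

\section{Introduction}

Auction theory has two benchmark accounts of what a bidder knows. In the first, due to Vickrey (1961), she knows her own value and learns nothing about it from her rivals. In the second, developed by Wilson (1977) and Milgrom (1981), all bidders share one value and each observes a noisy signal of it. The uniform-price auction has a symmetric equilibrium in both. It allocates efficiently in the first and, when there are many winners and many losers, reveals the value in the second (Pesendorfer and Swinkels 1997).

Pesendorfer and Swinkels (2000) combine the two accounts. A bidder's value is the sum of a private taste and a common quality, and she has private information about each. Efficiency now requires bids to follow tastes, whereas an informative price requires them to follow signals. They show that this conflict disappears along any sequence of symmetric equilibria of growing auctions. They do not establish that exact equilibria exist and, to our knowledge, the question has remained open.

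In this paper, we answer it in the negative. The failure does not depend on a specially chosen distribution. For \textit{every} environment that satisfies the regularity conditions of Section \ref{sec:model}, there is a market size beyond which no symmetric equilibrium exists. Tastes and quality may be uniform, either component may be arbitrarily small relative to the other, and strategies may involve mixing, jumps, and ties. In these environments, a limit theorem about exact symmetric equilibria has no sequence to which it applies.

Our reading of tastes as random costs comes from the disclosure theory of Bertomeu, Cheynel and Hu (2026). They represent the friction to disclosure as a privately observed random cost. The marginal discloser is then a frontier in the space of news and costs, and the market's inference is the prior reweighted by the cost distribution along that frontier. This lets them work with a condition on a single price, which they sign by a covariance inequality. In an auction, the taste is such a cost with its sign reversed, and the choice between bidding above and below a given price is the counterpart of the choice between disclosing and withholding. An auction is therefore a family of random-cost problems, one for each price. These problems are linked, because a bidder who stays below one price also stays below every higher price. We show that they cannot all be solved at once.

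The argument turns on the \textit{spread}, the difference between the fractions of the most pessimistic and the most optimistic bidders who bid below a given price. With $n$ bidders, prices that occur with substantial probability require a spread of order $n^{-1/3}$. If it were much smaller, the price would be so noisy that bidders would want to act more strongly on their signals. Now consider a bidder whose taste is somewhat below the market-clearing taste. She almost never wins. When she does, she infers that quality is close to its lower bound, so her own signal matters little and the spread at her bid is small. The spread must therefore widen between her bid and the prices that usually occur. But a wider spread makes winning at a low price worse news. The effect is strong enough that the bidders ranked above her would have to bid less than she does.

The closest earlier result is due to Jackson (2009), who gives an example with discrete private and common components in which second-price and English auctions have no symmetric equilibrium. An example leaves open whether continuous, well-behaved tastes or a large market restore existence. We show that, in a large market, non-existence holds throughout the regular class. Lauermann and Speit (2023) also obtain non-existence in large auctions. They study a first-price auction with pure common values, and the cause is uncertainty about the number of rivals, which is absent here.

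There are also positive results for neighboring models. Goeree and Offerman (2003) construct equilibria when signals are independent and enter additively, so that a type reduces to one index, and Heumann (2019) solves an ascending auction with Gaussian signals. Reny and Perry (2006) prove existence in large double auctions with one-dimensional signals and a grid of bids. Jackson, Simon, Swinkels and Zame (2002) obtain existence by letting the tie-breaking rule be determined as part of the equilibrium. None of these results covers the auction considered here.

Section \ref{sec:model} describes the model and states the main result. Section \ref{sec:eq} derives properties of a hypothetical equilibrium, and Section \ref{sec:large} shows that they are inconsistent. Section \ref{sec:conc} discusses the limits of the result. Proofs not given in the text are in the Appendix.

\section{An Auction with Private and Common Values}\label{sec:model}

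There are $n$ risk-neutral bidders and $k$ identical objects. Each bidder wants one object and values it at $t+q$. The quality $q$ is common to all and has density $f$ on $[0,1]$. The taste $t$ is privately observed and has c.d.f.\ $H$ and density $h$ on $[0,T]$, where $T>0$. Each bidder also observes a signal $s\in\{1,\dots,S\}$, $S\ge2$. Given $q$, signals are independent across bidders and equal $s$ with probability $\pi_s(q)$. Tastes are independent of each other, of the signals, and of $q$. We impose two conditions.
\begin{enumerate}
\item[(A1)] The densities $f$ and $h$ are bounded above and below by positive constants.
\item[(A2)] Each $\pi_s$ is positive and continuously differentiable on $[0,1]$. The ratios $\pi_{s+1}/\pi_s$ are nondecreasing, and $(\pi_S/\pi_1)'>0$ on $[0,1]$.
\end{enumerate}

Bids are chosen from a closed interval containing $[0,T+1]$, such as $[0,\infty)$. The $k$ highest bidders win and pay the $(k+1)$-st highest bid. Ties are broken by independent uniform draws. Thus a winner pays $Y$, the $k$-th highest bid of her rivals.

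A strategy assigns a distribution of bids to each $(s,t)$. Fix the strategy of the rivals, and write $\E_s$ for expectation conditional on the bidder's own signal. For $b<b'$, let $W(b,b')$ be the event that $b'$ would win and $b$ would lose. The gain from bidding $b'$ rather than $b$ is
\begin{equation}\label{gain}
\E_s\big[(t+q-Y)\,\mathbf 1_{W(b,b')}\big].
\end{equation}
It is finite because $b\le Y\le b'$ on $W(b,b')$. A bid is \textit{optimal} for $(s,t)$ if no move to a higher or lower bid yields a positive gain.

\begin{definition}
A symmetric equilibrium is a strategy that almost surely prescribes an optimal bid when all rivals use it.
\end{definition}

\begin{proposition}\label{main}
Assume (A1) and (A2), and let $0<\nu\le1/2$. There exists $n_0$ such that the auction has no symmetric equilibrium whenever $n\ge n_0$ and $\nu\le k/n\le1-\nu$.
\end{proposition}

The following examples place this result between the two benchmarks.

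\medskip
\textit{Example 1: Private values (Vickrey 1961).} If $q$ is a known constant, bidding $t+q$ is a symmetric equilibrium for all $n$ and $k$.

\medskip
\textit{Example 2: Common values (Milgrom 1981).} If $t$ is a known constant and signals are continuous, there is a symmetric equilibrium in which each bidder bids her expected value conditional on being tied with the $k$-th highest rival.

\medskip
\textit{Example 3: Both components.} Let $q$ and $t$ be uniform, $S=2$, and $\pi_2(q)=(1+q)/3$. Conditions (A1) and (A2) hold for every $T>0$. Hence, however large or small $T$ is, the auction with $2k$ bidders and $k$ objects has no symmetric equilibrium for large $k$.

\medskip
From now on, we suppose that a symmetric equilibrium exists and that $\nu\le k/n\le 1-\nu$. All statements are for $n$ sufficiently large. The letters $c$ and $C$ denote positive constants that may change from line to line but do not depend on $n$, $k$, or the equilibrium. We write $x\asymp y$ if $cy\le x\le Cy$, and call a quantity \textit{negligible} if its absolute value is at most $C\exp(-n^c)$.

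It is convenient to measure bids by their rank. Let $U_s(b)$ be the probability of bidding at most $b$ given signal $s$, and let $R(b)=\sum_sU_s(b)$. A bid $b$ with tie-breaking draw $\theta\in[0,1]$ has \textit{rank} $(1-\theta)R(b-)+\theta R(b)\in[0,S]$. Let $u_s$ be the c.d.f.\ of the rank given $s$. Then $\sum_su_s(r)=r$, so each $u_s$ is Lipschitz. Moreover, $u_s(R(b))=U_s(b)$, $u_s(R(b-))=U_s(b-)$, and $u_s$ is affine between these two ranks. Almost surely, an equilibrium bid of rank $r$ equals $\beta(r)\equiv\inf\{b:R(b)\ge r\}$, which is nondecreasing in $r$.

Given $q$, a rival's rank has c.d.f.\ $G(q,r)\equiv\sum_s\pi_s(q)u_s(r)$, and $c\le\partial_rG\le1$ almost everywhere. Let $\rho$ be the $k$-th highest rival rank. Almost surely, $Y=\beta(\rho)$ and a bidder wins if and only if her rank exceeds $\rho$. Given her signal $s$, the density of $(q,\rho)$ is
\begin{equation}\label{joint}
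\frac{f(q)\pi_s(q)}{\Pr(s)}\;p\big(G(q,r)\big)\,\partial_rG(q,r),
\end{equation}
where $p(x)\propto x^{n-k-1}(1-x)^{k-1}$ is a Beta density. Its mode $\kappa\equiv(n-k-1)/(n-2)$ is bounded away from $0$ and $1$, its maximum is at most $C\sqrt n$, and
\begin{equation}\label{psi}
\psi(x)\equiv\frac{p'(x)}{p(x)}=\frac{(n-2)(\kappa-x)}{x(1-x)},\qquad \psi'(x)\le-(n-2).
\end{equation}
We call $t^*\equiv H^{-1}(\kappa)$ the market-clearing taste.

The model has a \textit{reflection} symmetry. Replace $(q,t,s,b,k)$ by $(1-q,\,T-t,\,S+1-s,\,T+1-b,\,n-k)$. This preserves the assumptions, exchanges winning and losing, and changes the sign of $t+q-Y$. By (\ref{gain}), it maps symmetric equilibria to symmetric equilibria. It sends $r$, $G$, and $\kappa$ to $S-r$, $1-G$, and $1-\kappa$, so every statement about low bids has a counterpart for high bids.

\section{Equilibrium: Monotonicity, Inference, and Ties}\label{sec:eq}

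An \textit{atom} is a bid $b$ with $R(b)>R(b-)$. Call $(s,t,b)$ \textit{regular} if $0<t<T$, the bid $b$ is optimal for $(s,t)$, and either $b$ is an atom or all intervals $(b',b)$ and $(b,b'')$ contain a rival's bid with positive probability. Almost every realized triple is regular.

For a regular triple, $W(b',b)$ and $W(b,b'')$ have positive probability whenever $b'<b<b''$, because all rivals may bid at the atom or in the interval concerned. It follows that $t\le b\le t+1$, since otherwise a small move toward $[t,t+1]$ would be profitable. In particular, regular bids are interior.

We first compare the choices of two bidders.

\begin{lemma}\label{rp}
Let $(s,t,b)$ and $(s',t',b')$ be regular, with $s\le s'$.\\
(i) If $b'<b$, then $t'\le t$. If also $(s,s')=(1,S)$, then
\[
t-t'\ \ge\ c\,\E_1\big[(t+q-Y)^2\mid W(b',b)\big].
\]
(ii) If $b<b'$ and $(s,s')=(1,S)$, then $t-t'\le C\,\E_1[q^2\mid W(b,b')]$.
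\end{lemma}

By part (i), a pessimist outbids an optimist only if her advantage in taste is at least proportional to the mean squared error of the price. Part (ii) says that signals matter little when winning implies that quality is close to zero.

Part (i) also gives the strategy the form of a frontier. For every regular triple and every rank,
\begin{equation}\label{front}
U_s(b-)\le H(t)\le U_s(b),\qquad u_1(r)\ge\dots\ge u_S(r).
\end{equation}
The first statement holds because bids are nondecreasing in taste. If the second failed, we would have $U_s(b)<H(t)<H(t')<U_{s+1}(b)$ for some $s$, $b$, and types $(s,t)$ and $(s+1,t')$ with regular bids. The first type would then outbid the second, contrary to the lemma. Thus $\tau_s(r)\equiv H^{-1}(u_s(r))$ is the marginal taste for signal $s$ at rank $r$. As in the random-cost model of disclosure, the distribution of the private component, evaluated at the frontier, supplies the weights in the posterior (\ref{joint}).

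Define the \textit{spread} and the \textit{depth} of rank $r$ by
\[
g(r)\equiv u_1(r)-u_S(r),\qquad d(r)\equiv\kappa-G(0,r).
\]
Both are $1$-Lipschitz, and $d$ is strictly decreasing. Write $G=u_S+\sum_{s<S}(u_s-u_{s+1})\sum_{i\le s}\pi_i$. By (A2), $-\sum_{i\le s}\pi_i'=\sum_{i\le s<j}(\pi_i\pi_j'-\pi_i'\pi_j)\asymp1$ for each $s<S$. Hence
\begin{equation}\label{slope}
-\partial_qG(q,r)\asymp g(r).
\end{equation}

Let $m_s(r)\equiv\E_s[q\mid\rho=r]$, defined by (\ref{joint}) wherever all $u_i$ are differentiable. Let $m(r)$ be the mean of the density proportional to $f(q)p(G(q,r))$. Unlike $m_s$, it ignores the signals of the bidder and of the marginal rival, and it is continuous on $(0,S)$.

\begin{lemma}\label{belief}
Let $0<r<S$, and write $g=g(r)$ and $d=d(r)$, with $1/0=\infty$.\\
(i) $|m_s(r)-m(r)|\le C/(ng^2)$.\\
(ii) If $d>0$, then $m(r)\le C/(ngd)$ and $\E_s[q^j\mid\rho=r]\le C/(ngd)^j$ for $j=1,2$.\\
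(iii) If $d>0$ and $d+g\le\kappa/2$, then $m_s(r)\ge c\min\{1,\,1/(ng(d+g))\}$.
\end{lemma}

We next relate bids to these beliefs. For an atom $b$, let $\Delta\equiv R(b)-R(b-)$ be its size. Let $m_s^{\win}$ and $m_s^{\lose}$ be the expectations of $q$ for a bidder with signal $s$ who bids $b$, given that $Y=b$ and that she wins or loses the tie.

\begin{lemma}\label{foc}
Let $(s,t,b)$ be regular.\\
(i) If $b$ is not an atom, then $b-t$ lies between the lower and upper limits of $m_s(r)$ as $r\to R(b)$.\\
(ii) If $b$ is an atom, then $m_s^{\lose}\le b-t\le m_s^{\win}$. Moreover, $m_i^{\win}-m_i^{\lose}\ge c\Delta$ for some signal $i$.
\end{lemma}

An atom can therefore survive only if winning a tie is better news than losing it. This cannot be dismissed when types have two dimensions: if the tied rivals are mostly pessimists, a tie is easier to win when quality is high. The next lemma limits the effect. We say that an atom is \textit{$\varepsilon$-central} if $|G(q,r)-\kappa|\le\varepsilon$ for some $q$ and some $r\in[R(b-),R(b)]$.

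\begin{lemma}\label{atoms}
Let $b$ be an atom, and write $g^-=g(R(b-))$, $g^+=g(R(b))$, and $d^+=d(R(b))$.\\
(i) If $d^+>0$, then $g^-<Cg^+$. Moreover, for $j=1,2$ and any signal, the expectation of $q^j$ given a won tie, or given a lost tie, is at most $C/(ng^+d^+)^j$.\\
(ii) Fix $0<\alpha<\alpha'<1/2$. If the atom is $n^{-\alpha'}$-central, then $\Delta<n^{-\alpha}$. If in addition $\min\{g^-,g^+\}\ge n^{-\alpha}$, then $\Delta$ is negligible.\\
(iii) In all cases, $\Delta<n^{-0.32}$.
\end{lemma}

\section{Large Auctions}\label{sec:large}

We now use the requirement that bids rise with rank. The exponents below are chosen for convenience, and only the inequalities among them matter. The first step is a rough bound on the spread.

\begin{proposition}\label{spread}
At every rank, $g(r)\le Cn^{-0.30}$.
\end{proposition}

A wide spread makes the price informative, so bidders with nearly equal bids must have nearly equal tastes. For the spread to open and then close, however, pessimists with high tastes must be followed in rank by optimists with much lower tastes. The bid would have to fall at that point.

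The second step concerns bidders whose taste is below $t^*$ by an amount of order $n^{-0.28}$.

\begin{proposition}\label{lowbid}
There is a regular bid $b_0$ such that $d(R(b_0))\ge n^{-0.28}$ and $b_0\ge t^*+cn^{-0.24}$.
\end{proposition}

To see where the exponent comes from, consider a rank of depth $\delta$ and spread $g$. Expected quality there is of order $1/(ng\delta)$. By Lemma \ref{rp}(ii), the spread is at most of the order of its square, so $g\le C(n\delta)^{-2/3}$. Expected quality is then at least of order $(n\delta)^{-1/3}$. At $\delta=n^{-0.28}$ this is $n^{-0.24}$, which more than makes up for the low taste.

Every bidder of higher rank bids at least $b_0$. If her taste is close to $t^*$, she is willing to do so only if winning is not too discouraging, and this keeps the spread small.

\begin{proposition}\label{window}
There are bids $b_1<b_2$ such that the interval of ranks $K\equiv[R(b_1),R(b_2-)]$ satisfies $\Pr(\rho\in K\mid q)\ge3/4$ for all $q$, and $|u_s(r)-\kappa|\le Cn^{-0.36}$ for all $s$ and all $r\in K$.
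\end{proposition}

Because $0.36>1/3$, this is too little room for an informative price.

\medskip\noindent
\textbf{Proof of Proposition \ref{main}:} Let $\omega=n^{-0.36}$. Choose regular triples $(S,t',b')$ and $(1,t,b)$ with
\[
U_S(b_1)-\omega<H(t')<U_S(b_1),\qquad U_1(b_2-)<H(t)<U_1(b_2-)+\omega.
\]
By Proposition \ref{window}, $t-t'\le C\omega$. By (\ref{front}), $b'\le b_1<b_2\le b$, so $W(b',b)$ contains $\{\rho\in K\}$ up to a null event. Lemma \ref{rp}(i) gives
\begin{equation}\label{mse}
\E_1\big[(t+q-\beta(\rho))^2\,\mathbf 1_{\rho\in K}\big]\le Cn^{-0.36}.
\end{equation}
On the other hand, $K$ has length at most $C\omega$, because $r=\sum_su_s(r)$, and the density (\ref{joint}) is at most $C\sqrt n$. For every $\ell>0$, therefore,
\[
\Pr\big(\rho\in K,\ |t+q-\beta(\rho)|\le\ell\ \big|\ s=1\big)\le C\sqrt n\,\omega\,\ell.
\]
Take $\ell=c/(\sqrt n\,\omega)=cn^{-0.14}$, with $c$ small enough that this probability is at most $1/4$. The left-hand side of (\ref{mse}) is then at least $\ell^2/2$, which is of order $n^{-0.28}$. This is a contradiction for large $n$. \qed

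\medskip
The result also has a consequence for auctions with a minimum bid increment. However small the increment, bids must cluster.

\begin{corollary}\label{grid}
Fix $n\ge n_0$ and $k$ as in Proposition \ref{main}. Consider symmetric equilibria of auctions whose bids are restricted to finite grids in $[0,T+1]$, with mesh tending to zero. Every weak limit of their bid distributions has an atom.
\end{corollary}

\section{Conclusion}\label{sec:conc}

Viewing the private taste as a random cost turns an auction into a family of binary inference problems. In a large uniform-price auction, the solutions at unlikely prices cannot be joined to those at likely prices by any increasing schedule of bids. Under (A1) and (A2), efficiency and information aggregation in large markets therefore cannot be supported by exact symmetric equilibria with continuous bids and uniform tie-breaking.

Two limits of the result should be noted. First, it concerns exact symmetric equilibria. The contradiction uses the choices of bidders who win with exponentially small probability, so it says nothing against approximate equilibria. There are also asymmetric equilibria in dominated strategies, in which $k$ bidders bid $T+1$ and the others bid zero. We do not determine whether an asymmetric equilibrium in undominated strategies exists.

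Second, the proof uses a bounded quality with positive density at the ends of its support. It does not cover Gaussian quality, or a fixed number of objects. The threshold $n_0$ depends on the primitives, and we have not tried to make it small.

\section*{Appendix}

\textbf{Proof of Lemma \ref{rp}:} Let $\varphi=\pi_{s'}/\pi_s$, which is positive and nondecreasing. For any variable $Z$ determined by $q$, the rivals' bids, and the tie-breaking draws, $\E_{s'}[Z]$ is a positive multiple of $\E_s[\varphi(q)Z]$.

Part (i). Let $W=W(b',b)$ and $X=Y-t$, so that $X\in[-T,T+1]$ on $W$. Extend $\varphi$ linearly to a positive function on $[-T,T+1]$ whose slope is everywhere at least $c_0\ge0$. By (A2), we may take $c_0>0$ if $(s,s')=(1,S)$. On $W$,
\begin{equation}\label{point}
\varphi(q)(q-X)\ \ge\ \varphi(X)(q-X)+c_0(q-X)^2.
\end{equation}
We claim that $\E_s[\varphi(X)(q-X)\mathbf 1_W]\ge0$. The argument is the one used for the interval dominance order by Quah and Strulovici (2009). For almost every $y$, the event $W\cap\{Y>y\}$ equals $W$, $W(y,b)$, or the empty set, up to a null event. Optimality of $b$ thus gives $\E_s[(q-X)\mathbf 1_{W\cap\{Y>y\}}]\ge0$. The claim follows on writing $\varphi(X)=\varphi(-T)+\int_{-T}^{T+1}\varphi'(x)\mathbf 1_{X>x}\,dx$.

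Optimality of $b'$ gives $\E_s[\varphi(q)(t'+q-Y)\mathbf 1_W]\le0$. Combining this with (\ref{point}) and the claim,
\[
(t-t')\,\E_s[\varphi(q)\mathbf 1_W]\ \ge\ \E_s[\varphi(q)(q-X)\mathbf 1_W]\ \ge\ c_0\,\E_s[(q-X)^2\mathbf 1_W].
\]
Both assertions follow, since $W$ has positive probability and $\varphi$ is bounded.

Part (ii). Assume $t>t'$, as otherwise there is nothing to prove, and let $W=W(b,b')$. Optimality of $b$ gives $\E_1[t'+q-Y\mid W]\le-(t-t')$. On $W$ we have $Y\ge b\ge t>t'$, so $t'+q-Y\le q$. Also, $0\le\varphi(q)-\varphi(0)\le Cq$. Optimality of $b'$ now yields
\[
0\le\E_1[\varphi(q)(t'+q-Y)\mid W]\le-\varphi(0)(t-t')+C\,\E_1[q^2\mid W].
\]
\qed

\medskip\noindent
\textbf{Proof of Lemma \ref{belief}:} Each posterior in the statement has a density proportional to $w(q)p(G(q,r))$ with $w\asymp1$. If $g=0$, parts (i) and (ii) are trivial and (iii) is immediate. Let $g>0$ and $x=G(q,r)$. By (\ref{slope}), the density of $x$ is within constant factors of the normalized restriction of $p$ to $[G(1,r),G(0,r)]$. Also, $|q-q'|\le C|x-x'|/g$ for corresponding pairs of points.

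Part (i). A density proportional to $e^{-V}$ on an interval, with $V''\ge\lambda>0$, has variance at most $1/\lambda$ (Brascamp and Lieb 1976). By (\ref{psi}), the restriction of $p$ has variance at most $1/(n-2)$. Write a variance as half the mean squared difference of two independent copies. It follows that $q$ has variance at most $C/(ng^2)$ under the density defining $m(r)$. To obtain $m_s(r)$, we multiply that density by $z(q)=\pi_s(q)\sum_i\pi_i(q)u_i'(r)$, which is $C$-Lipschitz and at least $c$. The mean changes by $\Cov(q,z)/\E z$, which is at most $C$ times the variance in absolute value.

Part (ii). On the interval, $\psi\ge(n-2)d$. Under the restriction of $p$, the variable $G(0,r)-x$ is therefore stochastically smaller than an exponential variable with rate $(n-2)d$. The bounds follow from $q\le C(G(0,r)-x)/g$.

Part (iii). The interval lies in $[\kappa-d-g,\kappa]\subset[\kappa/2,\kappa]$, where $\psi\le Cn(d+g)$. Hence $e^{\lambda q}p(G(q,r))$ is nondecreasing in $q$ for $\lambda=Cng(d+g)$. The density proportional to $p(G(q,r))$ thus stochastically dominates the one proportional to $e^{-\lambda q}$ on $[0,1]$, whose mean is at least $c\min\{1,1/\lambda\}$. The weight $w$ changes only the constant. \qed

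\medskip\noindent
\textbf{Proof of Lemma \ref{foc}:} For $b'<b<b''$, optimality implies
\[
t+\E_s[q\mid W(b',b)]\ge b',\qquad t+\E_s[q\mid W(b,b'')]\le b''.
\]
Let $b'\uparrow b$ and $b''\downarrow b$. If $b$ is not an atom, the two expectations are averages of $m_s$ over ranks that tend to $R(b)$, which proves (i). If $b$ is an atom, they converge to $m_s^{\win}$ and $m_s^{\lose}$. Finally, some signal $i$ has $U_i(b)-U_i(b-)\ge\Delta/S$. Since $h$ is bounded, there are regular triples with signal $i$ and bid $b$ whose tastes differ by at least $c\Delta$. \qed

\medskip\noindent
\textbf{Proof of Lemma \ref{atoms}:} Condition on $Y=b$ and on the bidder's signal. Let $\Theta=(\rho-R(b-))/\Delta$. Given $(\Theta,q)$, she loses the tie with probability $\Theta$. For $\theta\in[0,1]$, write
\[
G_\theta(q)=G\big(q,R(b-)+\theta\Delta\big),\qquad e_\theta=-\partial_qG_\theta,\qquad L=G_1-G_0 .
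\]
Both $G_\theta$ and $e_\theta$ are affine in $\theta$. We have $e_0\asymp g^-$, $e_1\asymp g^+$, $L\asymp\Delta$, and $|e_1-e_0|\le CL$. The density of $(\Theta,q)$ is proportional to $p(G_\theta(q))$ times a function of $q$ that lies between two positive constants.

Let $\bar p(\theta)\propto p(G_\theta(q))$ be the density of $\Theta$ given $q$, and let $M(q)$ be its mean. A tie at the price involves at most $n$ bidders, of whom at least one wins and at least one loses. Hence $1/n\le M\le1-1/n$. For the signal $i$ of Lemma \ref{foc}(ii),
\begin{equation}\label{cov}
c\Delta\ \le\ \frac{\E[(1-\Theta)q]}{\E[1-\Theta]}-\frac{\E[\Theta q]}{\E\Theta}\ =\ -\frac{\Cov(M(q),q)}{\E M\;\E(1-M)} .
\end{equation}
Differentiating $M$ gives
\begin{equation}\label{dM}
M'=\Cov\big(\Theta,-\psi(G_\Theta)e_\Theta\mid q\big)=e_0A_0+e_1A_1,
\end{equation}
where $A_0=\Cov(\Theta,-\psi(G_\Theta)(1-\Theta)\mid q)$ and $A_1=\Cov(\Theta,-\psi(G_\Theta)\Theta\mid q)$. Since $\bar p'=L\psi(G_\theta)\bar p$, integration by parts yields
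\begin{equation}\label{parts}
LA_0=1-M-M\bar p(0),\qquad LA_1=M-(1-M)\bar p(1).
\end{equation}

Part (i). If $d^+>0$, then $G_\theta(q)<\kappa$ everywhere, so $\psi(G_\theta)$ is positive and decreasing in $\theta$. Suppose $g^-\ge Cg^+$, with $C$ large enough that $e_0\ge e_1$ for all $q$. Then $-\psi(G_\theta)e_\theta$ is nondecreasing in $\theta$. Chebyshev's covariance inequality gives $M'\ge0$ and then $\Cov(M(q),q)\ge0$, contrary to (\ref{cov}).

For the moments, let $a(\theta)$ be $\theta$ or $1-\theta$. Since $p(G_\theta(q))$ is nondecreasing in $\theta$ and $a\ge1/4$ on $[1/2,3/4]$,
\[
\int_0^1a(\theta)p(G_\theta(q))\,d\theta\ \le\ 9\int_{1/2}^1a(\theta)p(G_\theta(q))\,d\theta\qquad\text{for all }q.
\]
Each moment is thus at most nine times an average of the corresponding moments at ranks with $\theta\ge1/2$. At these ranks, $g\ge g^+/2$ and $d\ge d^+$, and Lemma \ref{belief}(ii) applies.

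Part (ii). Put $\varepsilon=n^{-\alpha'}$ and $\zeta=n^{-\alpha}$. It suffices to show that $\Delta$ is negligible if either $\min\{g^-,g^+\}\ge\zeta$ or $\Delta\ge\zeta$, since the latter case is then impossible. We use the estimates
\begin{equation}\label{tails}
p(x)\ge p(\kappa)e^{-Cn(x-\kappa)^2}\ \text{ if }|x-\kappa|\le c,\qquad
p(x)+|p'(x)|\le Cn\,p(\kappa)e^{-cn(x-\kappa)^2}\ \text{ for all }x .
\end{equation}
The first follows from (\ref{psi}). For the second, note that $p+|p'|\le np(x)/(x(1-x))$. The logarithm of this bound has a bounded derivative at $\kappa$ and a second derivative of at most $-(n-4)$.

Choose fixed powers of $n$ with $\varepsilon<\varepsilon_1<\varepsilon_2<\zeta$. Let
\[
I=\{q:\ G_0(q)\le\kappa+\varepsilon_1,\ G_1(q)\ge\kappa-\varepsilon_1\},
\]
which is an interval. Because the atom is central and $G_\theta(q)$ is Lipschitz, the set of $(\theta,q)$ with $|G_\theta(q)-\kappa|\le2\varepsilon$ has area at least $c\varepsilon^2$. By (\ref{tails}), $\Pr(q\notin I)$ is negligible.

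Fix $q\in I$, and let $J$ be the interval of $\theta\in[0,1]$ with $|G_\theta(q)-\kappa|\le\varepsilon_2$. The set of $\theta$ with $|G_\theta(q)-\kappa|\le2\varepsilon_1$ has length at least $\varepsilon_1$. By (\ref{tails}), both $\bar p$ and $|\psi(G_\theta)|\bar p$ are therefore negligible outside $J$. On $J$, we have $|\psi(G_\theta)|\le Cn\varepsilon_2$. Let $a$ be an affine function with $0\le a\le C$ on $[0,1]$. On $J$,
\[
\frac{d}{d\theta}\big[-\psi(G_\theta)a(\theta)\big]\ \ge\ (n-2)La(\theta)-Cn\varepsilon_2|a'| .
\]
Write the covariance as a double integral over two independent copies of $\Theta$. The contribution from outside $J\times J$ is negligible. We conclude:
\begin{quote}
$(*)$ If $La(\theta)\ge c\zeta|a'|$ on $J$, then the negative part of $\Cov(\Theta,-\psi(G_\Theta)a(\Theta)\mid q)$ is negligible.
\end{quote}

If $\min\{g^-,g^+\}\ge\zeta$, then $(*)$ applies to $a=e_\theta$, so the negative part of $M'(q)$ is negligible.

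Suppose instead that $\Delta\ge\zeta$. Then $J$ has length at most $C\varepsilon_2/\zeta<1/2$. If $J\subset[1/2,1]$, we apply $(*)$ to $a=\theta$. Otherwise $1\notin J$, so $\bar p(1)$ is negligible and we use (\ref{parts}). In both cases, the negative part of $A_1$ is negligible. The same holds for $A_0$: apply $(*)$ to $a=1-\theta$ if $J\subset[0,1/2]$, and use $0\notin J$ otherwise. By (\ref{dM}), the negative part of $M'(q)$ is again negligible.

These bounds are uniform on the interval $I$, whose complement has negligible probability. Hence the negative part of $\Cov(M(q),q)$ is negligible. The denominator in (\ref{cov}) is at least $1/(2n)$, so $\Delta$ is negligible.

Part (iii). Suppose $\Delta\ge n^{-0.32}$, and let $\varepsilon=n^{-0.35}$. By (ii), the atom is not $\varepsilon$-central, so $G_\theta(q)$ is everywhere below $\kappa-\varepsilon$ or everywhere above $\kappa+\varepsilon$. By reflection, assume the former, so that $d^+>\varepsilon$. Then $\bar p$ is nondecreasing, $M\ge1/2$, and
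\[
\bar p(0)\le\bar p(1/2)\,e^{-(n-2)\varepsilon L/2}\le2e^{-(n-2)\varepsilon L/2}
\]
is negligible. Since $1-M\ge1/n$, (\ref{parts}) gives $A_0\ge0$.

Given $q$, the variable $1-\Theta$ has a logconcave density, and hence a nondecreasing hazard rate (Bagnoli and Bergstrom 2005). Its mean $1-M$ is therefore at most $1/\bar p(1)$, so $LA_1\ge-(1-M)$. With $N=1-M$ and $\lambda=Cg^+/\Delta$, (\ref{dM}) gives $N'\le\lambda N$. For $q>q'$, this implies $N(q)-N(q')\le\lambda(q-q')N(q)$. Taking $q'$ to be an independent copy of $q$,
\[
\Cov(N(q),q)=\E\big[(N(q)-N(q'))(q-q')\mathbf 1_{q>q'}\big]\le\lambda\,\E[N(q)\,q].
\]
By (\ref{cov}) and part (i), $c\Delta\le2\lambda m_i^{\win}\le C/(n\varepsilon\Delta)$. Thus $\Delta^2\le Cn^{-0.65}$, which contradicts $\Delta^2\ge n^{-0.64}$. \qed

\medskip\noindent
\textbf{Proof of Proposition \ref{spread}:} Let $\eta=n^{-0.30}$, $\zeta=n^{-0.32}$, and $\varepsilon=n^{-0.35}$. We first show that, for a regular triple $(s,t,b)$ and a rank $r\in[R(b-),R(b)]$,
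\begin{equation}\label{approx}
g(r)\ge\eta\quad\Longrightarrow\quad|b-t-m(r)|\le C\zeta .
\end{equation}
If $b$ is not an atom, this follows from Lemmas \ref{belief}(i) and \ref{foc}(i), since $1/(n\eta^2)=n^{-0.40}$. If $b$ is an atom, then $\Delta<\zeta$, so $g\ge\eta/2$ at all of its ranks. There are three cases.

If $G<\kappa-\varepsilon$ throughout the atom, Lemma \ref{belief}(ii) places $m(r)$, $m_s^{\win}$, and $m_s^{\lose}$ within $C/(n\eta\varepsilon)=Cn^{-0.35}$ of zero. If $G>\kappa+\varepsilon$ throughout, they are within the same distance of one, by reflection. Otherwise the atom is $\varepsilon$-central, and $\Delta$ is negligible by Lemma \ref{atoms}(ii). In that case, $g\ge\eta/2$ implies $G(1-G)\ge c\eta$, so $|\partial_r\log p(G)|\le Cn/\eta$ and $m$ varies negligibly across the atom. The expectations $m_s^{\win}$ and $m_s^{\lose}$ are averages of $m_s$ across it, so Lemma \ref{belief}(i) places them within $Cn^{-0.40}$ of $m(r)$. In each case, Lemma \ref{foc}(ii) gives (\ref{approx}).

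Given signal $s$, the rank has density $u_s'$. Hence almost every $r$ with $u_s'(r)>0$ is a rank of a regular triple $(s,t,\beta(r))$. By (\ref{front}) and Lemma \ref{atoms}(iii), its taste satisfies $|t-\tau_s(r)|\le C\zeta$. Therefore, for almost every $r$,
\begin{equation}\label{active}
g(r)\ge\eta\ \text{ and }\ u_s'(r)>0\quad\Longrightarrow\quad|\beta(r)-m(r)-\tau_s(r)|\le C\zeta .
\end{equation}

Suppose that $u_j-u_{j+1}>\eta$ at some rank $r_0$. This difference vanishes at $0$ and $S$. There is thus an interval $[r_1,r_2]\subset(0,S)$ around $r_0$ on which it is at least $\eta$, with equality at both ends. On this interval, $g\ge\eta$ and $\tau_j-\tau_{j+1}\ge c\eta$. Define
\[
y(r)=\beta(r)-m(r)-\tfrac12\big(\tau_j(r)+\tau_{j+1}(r)\big).
\]
By (\ref{front}) and (\ref{active}), for almost every $r\in[r_1,r_2]$ we have $y(r)\ge c\eta$ if $u_s'(r)>0$ for some $s\le j$, and $y(r)\le-c\eta$ if $u_s'(r)>0$ for some $s>j$. Since $\sum_su_s'=1$, one of the two cases applies on a set $D$ of full measure.

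The function $y$ is the sum of a nondecreasing function and a uniformly continuous function. Hence $y(r')>y(r)-c\eta$ whenever $r'-r$ is nonnegative and sufficiently small, uniformly in $r$. Moving through $D$ in small steps shows that once $y$ is positive on $D$, it stays positive. However, $u_j-u_{j+1}$ rises between $r_1$ and $r_0$ and falls between $r_0$ and $r_2$. So $u_j'>0$ at a point of $D$ before $r_0$, and $u_{j+1}'>0$ at a point of $D$ after $r_0$. This is a contradiction. Thus $u_j-u_{j+1}\le\eta$ for all $j$, and $g\le(S-1)\eta$. \qed

\medskip\noindent
\textbf{Proof of Proposition \ref{lowbid}:} Let $\delta=n^{-0.28}$. All spreads and all atoms are $o(\delta)$. Ranks of depth between $5\delta/2$ and $7\delta/2$ have positive probability, so there is a regular triple $(s_0,t_0,b_0)$ with $2\delta\le d(R(b_0))\le4\delta$. We claim that $g_0\equiv g(R(b_0))$ satisfies
\begin{equation}\label{natural}
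g_0\le C(n\delta)^{-2/3}.
\end{equation}
Assume $g_0>0$. Choose regular triples $(1,t,b)$ and $(S,t',b')$ with
\[
U_1(b_0)-g_0/3<H(t)<U_1(b_0),\qquad U_S(b_0)<H(t')<U_S(b_0)+g_0/3 .
\]
Then $t-t'\ge cg_0$ and, by (\ref{front}), $b\le b_0<b'$.

At each rank $r\in[R(b),R(b'-)]$, we have $u_1(r)\ge H(t)$ and $u_S(r)\le H(t')$. Hence $g(r)\ge g_0/3$. Since spreads are $o(\delta)$, the same inequalities place every $u_s(r)$ within $o(\delta)$ of $U_s(b_0)$. It follows that $d\ge\delta$ at these ranks and across any atoms at $b$ and $b'$.

The event $W(b,b')$ consists of a lost tie at $b$, the event $\rho\in[R(b),R(b'-)]$, and a won tie at $b'$. An atom at $b$ has $g^+\ge g_0/3$. An atom at $b'$ has $g^-\ge g_0/3$, and so $g^+\ge cg_0$ by Lemma \ref{atoms}(i). Lemmas \ref{belief}(ii) and \ref{atoms}(i) therefore bound the second moment of $q$ on each of the three parts by $C/(ng_0\delta)^2$. Lemma \ref{rp}(ii) gives $cg_0\le C/(ng_0\delta)^2$, which is (\ref{natural}).

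By Lemma \ref{atoms}(i), the spread is at most $Cg_0$ at every rank of $b_0$. Lemmas \ref{belief}(iii) and \ref{foc} now give
\[
b_0-t_0\ \ge\ c(n\delta)^{-1/3}=cn^{-0.24}.
\]
Finally, (\ref{front}) gives $H(t_0)\ge\kappa-5\delta$, so $t_0\ge t^*-Cn^{-0.28}$. \qed

\medskip\noindent
\textbf{Proof of Proposition \ref{window}:} Choose a regular triple $(s,t,b_1)$ with a rank whose depth lies in $[n^{-0.38},2n^{-0.38}]$. This rank exceeds $R(b_0)$, so $b_1>b_0$. Let $r_1=R(b_1)$. Then
\[
n^{-0.40}\le d(r_1)\le2n^{-0.38}.
\]
Indeed, if the first inequality failed, $b_1$ would be an $n^{-0.40}$-central atom of size at least $n^{-0.38}-n^{-0.40}\ge n^{-0.39}$, contrary to Lemma \ref{atoms}(ii).

By (\ref{front}) and Proposition \ref{spread}, $t\le t^*+Cn^{-0.30}$. Combining Proposition \ref{lowbid} with Lemmas \ref{belief}(ii), \ref{foc}, and \ref{atoms}(i),
\[
cn^{-0.24}\ \le\ b_1-t\ \le\ \frac{C}{n\,g(r_1)\,d(r_1)} .
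\]
Thus $g(r_1)\le Cn^{-0.36}$. For all signals $i$ and all $q$, it follows that
\[
u_i(r_1)\ge\kappa-Cn^{-0.36},\qquad G(q,r_1)\le\kappa-n^{-0.40}.
\]
By reflection, there is a bid $b_2$ such that $r_2=R(b_2-)$ satisfies
\[
u_i(r_2)\le\kappa+Cn^{-0.36},\qquad G(q,r_2)\ge\kappa+n^{-0.40}.
\]
Then $r_1<r_2$ and $b_1<b_2$. The bound on $u_i$ over $K=[r_1,r_2]$ follows by monotonicity. Given $q$, the variable $G(q,\rho)$ has density $p$, so (\ref{tails}) shows that $\Pr(\rho\notin K\mid q)$ is negligible. \qed

\medskip\noindent
\textbf{Proof of Corollary \ref{grid}:} Suppose that the bid distributions converge, along a subsequence, to an atomless limit. Passing to a further subsequence, the joint laws of $(s,t,b)$ converge weakly. The limit has the prescribed marginal on $(s,t)$, so it defines a strategy. For each signal, the bid c.d.f.s converge uniformly, because their limit is continuous. The c.d.f.\ of $Y$ given $q$ therefore converges uniformly as well, and the probability of a tie vanishes uniformly in the bid. Hence expected payoffs converge uniformly to the payoff $V(s,t,b)$ against the limiting strategy, which is continuous.

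By optimality on the grids, the expectation of $\max_{b'}V(s,t,b')-V(s,t,b)$ under the equilibrium laws tends to zero. This function is continuous and nonnegative, so it vanishes almost surely under the limit. The limiting strategy is thus a symmetric equilibrium with bids in $[0,T+1]$, contrary to Proposition \ref{main}. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
\item Bagnoli, M., and T. Bergstrom (2005). Log-concave probability and its applications. \textit{Economic Theory} 26, 445--469.
\item Bertomeu, J., E. Cheynel, and K. Hu (2026). Random disclosure costs: A unified theory of disclosure. arXiv:2610.27627.
\item Brascamp, H. J., and E. H. Lieb (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \textit{Journal of Functional Analysis} 22, 366--389.
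\item Goeree, J. K., and T. Offerman (2003). Competitive bidding in auctions with private and common values. \textit{Economic Journal} 113, 598--613.
\item Heumann, T. (2019). An ascending auction with multi-dimensional signals. \textit{Journal of Economic Theory} 184.
\item Jackson, M. O. (2009). Non-existence of equilibrium in Vickrey, second-price, and English auctions. \textit{Review of Economic Design} 13, 137--145.
\item Jackson, M. O., L. K. Simon, J. M. Swinkels, and W. R. Zame (2002). Communication and equilibrium in discontinuous games of incomplete information. \textit{Econometrica} 70, 1711--1740.
\item Lauermann, S., and A. Speit (2023). Bidding in common-value auctions with an unknown number of competitors. \textit{Econometrica} 91, 493--527.
\item Milgrom, P. R. (1981). Rational expectations, information acquisition, and competitive bidding. \textit{Econometrica} 49, 921--943.
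\item Pesendorfer, W., and J. M. Swinkels (1997). The loser's curse and information aggregation in common value auctions. \textit{Econometrica} 65, 1247--1281.
\item Pesendorfer, W., and J. M. Swinkels (2000). Efficiency and information aggregation in auctions. \textit{American Economic Review} 90, 499--525.
\item Quah, J. K.-H., and B. Strulovici (2009). Comparative statics, informativeness, and the interval dominance order. \textit{Econometrica} 77, 1949--1992.
\item Reny, P. J., and M. Perry (2006). Toward a strategic foundation for rational expectations equilibrium. \textit{Econometrica} 74, 1231--1269.
\item Vickrey, W. (1961). Counterspeculation, auctions, and competitive sealed tenders. \textit{Journal of Finance} 16, 8--37.
\item Wilson, R. (1977). A bidding model of perfect competition. \textit{Review of Economic Studies} 44, 511--518.
\end{list}

\end{document}
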